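\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}

\title{List-recovery of Reed-Solomon codes beyond the Johnson radius by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Shangguan, and Tamo proved that for every rate $R<1/\ell$, a randomly punctured Reed-Solomon (RS) code is list-recoverable from radius $1-\frac{\ell+1}{R+1}R-\epsilon$, with input lists of size $\ell$ and output lists of size $O(\ell/\epsilon)$. We give a short, self-contained proof of this theorem and of their underlying result on puncturing arbitrary linear codes of large distance. The proof takes a minimal set of agreement equations and counts the entries of one matrix by rows and by columns. The resulting bound is explicit, holds at every block length, and does not involve the alphabet size. For RS codes it shows that a field of linear size suffices.
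\end{abstract}

\section{Introduction}

Let $\F_q$ be the field with $q$ elements. A linear code of length $n$ and dimension $k$ is a $k$-dimensional subspace of $\F_q^n$. Its \emph{rate} is $R=k/n$, and its \emph{distance} is the least number of nonzero coordinates in a nonzero codeword. Given distinct points $a_1,\ldots,a_n\in\F_q$, the $[n,k]$ \emph{Reed-Solomon (RS) code} \cite{RS60} consists of the vectors $(f(a_1),\ldots,f(a_n))$, where $f\in\F_q[x]$ has degree less than $k$. Its distance is $n-k+1$, the largest value allowed by the Singleton bound. We call the code \emph{random} if $(a_1,\ldots,a_n)$ is uniformly distributed over all tuples of distinct points.

\paragraph{List-decoding of RS codes.}
A code is $(r,L)$ \emph{list-decodable} if no Hamming ball of radius $rn$ contains more than $L$ codewords. All RS codes have small lists up to the Johnson radius $1-\sqrt R$ (see \cite{GS99}). A series of papers \cite{RW14,ST23,GLSTW24,FKS22} showed that random RS codes do better in various ranges of parameters. Building on Ferber, Kwan, and Sauermann \cite{FKS22}, Goldberg, Shangguan, and Tamo \cite{GST23} then reached the radius $1-\frac{2R}{R+1}-\epsilon$, which beats the Johnson radius at every rate.

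Random RS codes are now known to reach the optimal radius $1-R-\epsilon$ with lists of size $O(1/\epsilon)$. Brakensiek, Gopi, and Makam \cite{BGM23} deduced this from the GM-MDS theorem, and the field size was subsequently reduced to $O(n)$ \cite{GZ23,AGGLZ25}. Levi, Mosheiff, and Shagrithaya \cite{LMS25} replaced the GM-MDS theorem by a threshold theorem for random linear codes and a transfer theorem for RS codes. Most recently, the optimal radius was obtained for all evaluation points in large characteristic, with lists of polynomial size \cite{BCPZZ26,Jer26}, and for explicit evaluation points, with lists of constant size \cite{AGG26} (see the account in \cite{CGGGRZ26}).

\paragraph{List-recovery of RS codes.}
A code is $(r,\ell,L)$ \emph{list-recoverable} if, whenever $S_1,\ldots,S_n\subseteq\F_q$ have size at most $\ell$, at most $L$ codewords have their $j$th coordinate in $S_j$ for at least $(1-r)n$ indices $j$. The case $\ell=1$ is list-decoding, and the Johnson radius becomes $1-\sqrt{\ell R}$. After the results of \cite{LP20,GLSTW24}, the main theorem of \cite{GST23} gave the radius $1-\frac{\ell+1}{R+1}R-\epsilon$ with $L=O(\ell/\epsilon)$, for all $R<1/\ell$. It is derived there from a bound on the number of bad puncturings of an arbitrary linear code of large distance.

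For RS codes, later work gives larger radii. Choosing one symbol at random from each $S_j$ turns the average-radius theorem of \cite{AGGLZ25} into list-recovery from radius $1-\ell R-\epsilon$ with $L=O(\ell/\epsilon)$. With much larger lists one can reach $1-R-\epsilon$ \cite{LS25}. These routes pass through the GM-MDS theorem or the transfer theorem, and they do not treat puncturings of an arbitrary linear code.

\subsection{Contribution}

We give a simpler proof of the results of \cite{GST23}, including the one for arbitrary linear codes. It uses only elementary linear algebra and a union bound.

\begin{theorem}[Informal]\label{thm:informal1}
Let $R<1/\ell$ and $\epsilon>0$. Over any field of size at least $Kn$, where $K=K(\ell,\epsilon)$, a random RS code of rate $R$ is $(1-\frac{\ell+1}{R+1}R-\epsilon,\ell,O(\frac{\ell}{\epsilon}))$ list-recoverable with high probability.
\end{theorem}

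\begin{theorem}[Informal]\label{thm:informal2}
Let $R<1$ and $\epsilon>0$. Over any field of size at least $Kn$, where $K=K(\epsilon)$, a random RS code of rate $R$ is $(1-\frac{2R}{R+1}-\epsilon,O(\frac1\epsilon))$ list-decodable with high probability.
\end{theorem}

The exact statements are Corollaries \ref{cor:recovery} and \ref{cor:decoding}. As explained above, these two statements also follow from \cite{AGGLZ25}, up to the constants, so our contribution to them is the proof. They are consequences of Theorem \ref{thm:main}, which applies to every linear code and strengthens its counterpart in \cite{GST23}.

The proof in \cite{GST23} uses the Chernoff bound to find a small set of coordinates that determines all codewords in a bad list. It then encodes each bad puncturing in three stages, one of which records a coset of received matrices, and proves that the encoding can be inverted. Finally, it balances the cost of the recorded symbols against the distance of the code, using three auxiliary constants. Our proof has none of these steps.

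Instead, we view a bad list as a solution of a linear system, with one block of equations for each coordinate, and we discard blocks for as long as the solution space stays the same. A nontrivial block can be discarded only if its evaluation point is one of the few places where two codewords agree, and this is unlikely. So it suffices to understand a system in which all $n$ blocks, say, are needed. For each block there is then a tuple of codewords that violates only that block. Together with the constant tuples, these span a space of dimension $n+k$, which is the dimension of $1+1/R$ independent codewords. On the other hand, each coordinate has room for only $\ell+1$ independent values. Hence some codeword meets the input lists in at most a fraction $\frac{\ell+1}{1+1/R}=\frac{\ell+1}{R+1}R$ of the coordinates. Claim \ref{claim:main} makes this count precise.

Several ingredients come from earlier work. The union bound over agreement patterns, the passage to a sublist in which every codeword shares many agreements, and the use of the distance to restrict evaluation points all appear in \cite{FKS22,GST23}. The constant tuples play the role of the translation argument of \cite{GST23}. The idea of charging each failure to gain rank to an unlikely evaluation point is from \cite{GZ23,AGGLZ25} (see also \cite{LMS25}), and our form of it is a sample compression argument in the spirit of \cite{LW86}. Counting with triangular families of vectors is familiar from work on folded RS codes, such as \cite{CZ25}. The step that we have not seen before is Claim \ref{claim:main}. Table \ref{tab:results} lists the corresponding statements in \cite{GST23} and here.

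\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|p{5.3cm}|}
\hline
 & In \cite{GST23} & Here & Difference \\
\hline\hline
Linear codes & Theorem 5 & Theorem \ref{thm:main}, Corollary \ref{cor:linear} & Bound independent of $q$ \\
\hline
Random RS codes & Theorem 8 & Theorem \ref{thm:RS} & Explicit bound for all $n\le q$ \\
\hline
List-recovery & Corollary 9 & Corollary \ref{cor:recovery} & Linear field size \\
\hline
List-decoding & Corollary 10 & Corollary \ref{cor:decoding} & Linear field size \\
\hline
\end{tabular}
\caption{The results of \cite{GST23}, numbered as in the arXiv version of May 2021, and the statements that imply them.}
\label{tab:results}
\end{table}

\section{Definitions and background}

Throughout, $\ell$ and $L$ are positive integers, $[n]=\{1,\ldots,n\}$, and $f[i]$ is the $i$th coordinate of a vector $f$. We fix a linear code $C\subseteq\F_q^m$ of dimension $k\ge1$ and distance at least $m-h$, where $0\le h<m$. Thus two distinct codewords agree in at most $h$ positions. A \emph{puncturing} is a tuple $a=(a_1,\ldots,a_n)$ of distinct elements of $[m]$, and the punctured code is $C_a=\{(f[a_1],\ldots,f[a_n]):f\in C\}$.

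\begin{definition}
A \emph{pattern} is an $N\times n$ matrix $P$ with entries in $\{0,1,\ldots,\ell\}$. A nonzero entry is \emph{shared} if the same symbol occurs elsewhere in its column. The \emph{excess} of a column is its number of nonzero entries minus its number of distinct nonzero symbols. The excess of $P$ is the sum of the excesses of its columns.

Given a puncturing $a$, a tuple $(f_1,\ldots,f_N)\in C^N$ \emph{obeys} column $j$ of $P$ if
\[
f_u[a_j]=f_v[a_j]\qquad\text{whenever }P_{uj}=P_{vj}\neq0.
\]
For $T\subseteq[n]$, we write $V(T)$ for the linear space of tuples that obey all columns in $T$.
\end{definition}

Deleting a row lowers the excess by the number of shared entries in that row. Note also that, for a given pattern, $V(T)$ depends only on the points $a_j$ with $j\in T$.

\begin{definition}\label{def:bad}
A puncturing is \emph{$b$-bad} if there is a pattern with $L+1$ rows and excess at least $bL$ for which $V([n])$ contains a tuple of pairwise distinct codewords.
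\end{definition}

Patterns arise from list-recovery as follows. Given codewords $f_1,\ldots,f_{L+1}$ and ordered lists $S_1,\ldots,S_n$ of size at most $\ell$, put $P_{uj}=i$ if $f_u[a_j]$ is the $i$th element of $S_j$, and $P_{uj}=0$ if $f_u[a_j]\notin S_j$. The tuple $(f_1,\ldots,f_{L+1})$ obeys every column. The excess of $P$ equals $\sum_u|I_u|-|\bigcup_uI_u|$, where $I_u=\{(i,j):P_{uj}=i\ne0\}$. A puncturing is called bad in \cite{GST23} when this quantity exceeds $chL$ for some lists and some $L+1$ distinct codewords.\footnote{Distinctness is implicit in \cite[Definition 3]{GST23}, and is used in the proof given there.} Every such puncturing is $ch$-bad in our sense.

We need one standard fact, the Singleton bound for subcodes (see \cite{Wei91}).

\begin{lemma}\label{lem:zeros}
The words of a subcode $D\subseteq C$ of dimension $g\ge1$ have at most $h+1-g$ common zeros.
\end{lemma}

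\begin{proof}
Since $\dim D=g$, at least $g$ positions are not common zeros. Choose $g-1$ of them. Some nonzero word of $D$ vanishes at all the chosen positions, and this word has at most $h$ zeros in total.
\end{proof}

\section{Results and proofs}

All our results follow from the next bound.

\begin{theorem}\label{thm:main}
Let $C\subseteq\F_q^m$ be a linear code of dimension $k=Rn$ and distance at least $m-h$, where $n\le m$ and $0<R\le\ell$. Put
\[
\theta=\frac{\ell+1}{R+1}\ge1\qquad\text{and}\qquad t=h+1+(\theta-1)k.
\]
Then for every real $s>0$, the number of $(t+s)$-bad puncturings of length $n$ is at most
\[
2^n(\ell+1)^{(L+1)n}\Big(\frac hm\Big)^{s}m^n.
\]
\end{theorem}

\begin{proof}
We begin with a deterministic statement about systems in which no column is redundant.

\begin{claim}\label{claim:main}
Fix a puncturing $a$ and a pattern $P$. Suppose that $T\subseteq[n]$ satisfies $V(T\setminus\{j\})\ne V(T)$ for every $j\in T$. Then some row of $P$ has at most $t$ nonzero entries in the columns of $T$.
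\end{claim}

\begin{proof}
For each $j\in T$, choose a tuple $F_j$ that violates column $j$ and obeys the other columns of $T$. Let $W$ be the span of the $F_j$ and of the constant tuples $(f,\ldots,f)$, $f\in C$. Among these generators only $F_j$ violates column $j$, so $F_j$ occurs in no linear relation between them. Hence $\dim W=|T|+k$.

For each row $u$, let $C_u\subseteq C$ consist of the $u$th components of those tuples in $W$ whose first $u-1$ components are zero, and let $g_u=\dim C_u$. Applying the rank-nullity theorem to one component after another gives
\begin{equation}\label{eq:sum}
\sum_u g_u=\dim W=|T|+k.
\end{equation}
For $j\in T$, call the entry $(u,j)$ \emph{live} if $P_{uj}\ne0$ and some word of $C_u$ is nonzero at $a_j$. We count the live entries in two ways.

\emph{By columns.} Fix $j\in T$, and map each tuple $(f_1,\ldots,f_N)$ to the vector $(f_u[a_j])_{u:\,P_{uj}\ne0}$. Tuples that obey column $j$ are mapped into a space of dimension at most $\ell$, as they take one value per symbol. Every generator other than $F_j$ obeys column $j$, so the image of $W$ has dimension at most $\ell+1$. A live entry $(u,j)$ gives a vector in this image whose first nonzero coordinate has index $u$. Such vectors are linearly independent for different $u$. Thus each column has at most $\ell+1$ live entries.

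\emph{By rows.} Suppose that every row has more than $t$ nonzero entries in the columns of $T$. If $g_u\ge1$, then at most $h+1-g_u$ of these entries in row $u$ fail to be live, by Lemma \ref{lem:zeros} and because the $a_j$ are distinct. So the number of live entries in row $u$ is greater than
\[
t-(h+1-g_u)=(\theta-1)k+g_u\ge\theta g_u.
\]

By \eqref{eq:sum}, at least one $g_u$ is positive, and the two counts give
\[
\theta(|T|+k)<(\ell+1)|T|=\theta(|T|+R|T|)\le\theta(|T|+k),
\]
a contradiction.
\end{proof}

Now put $b=t+s$, and let $a$ be a $b$-bad puncturing. Consider the patterns that have $N\ge2$ rows, have excess at least $b(N-1)$, and are obeyed in every column by some tuple of distinct codewords. Choose such a pattern $P$ with $N$ as small as possible, so that $N\le L+1$. Deleting any row leaves excess at most $b(N-2)$. This follows from minimality if $N\ge3$, and it is trivial if $N=2$. Hence every row of $P$ has at least $b$ shared entries.

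Next choose an inclusion-minimal $T\subseteq[n]$ with $V(T)=V([n])$. By Claim \ref{claim:main}, some row has at most $t$ nonzero entries in the columns of $T$, so at least $s$ of its shared entries lie in other columns. Thus every $b$-bad puncturing has a pair $(P,T)$ such that
\begin{enumerate}
\item[(i)] $V(T)=V([n])$, and this space contains a tuple of distinct codewords;
\item[(ii)] at least $s$ columns outside $T$ contain a shared entry.
\end{enumerate}
There are $2^n$ choices for $T$. Since $P$ has at most $L+1$ rows, none of which is zero, padding with zero rows shows that there are at most $(\ell+1)^{(L+1)n}$ choices for $P$.

Fix a pair $(P,T)$ that satisfies (ii). It remains to count the puncturings that satisfy (i). Choose the points $a_j$ with $j\in T$ first. They determine $V(T)$, in which we fix a tuple $(f_1,\ldots,f_N)$ of distinct codewords; if there is none, then (i) fails. By (i), this tuple must obey all the remaining columns as well. If a column $j\notin T$ has $P_{uj}=P_{vj}\ne0$ with $u\ne v$, then $f_u[a_j]=f_v[a_j]$, which leaves at most $h$ choices for $a_j$. By (ii), there are at least $s$ such columns. So at most $(h/m)^sm^n$ puncturings satisfy (i), and summing over $(P,T)$ proves the theorem.
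\end{proof}

The bound for linear codes in \cite[Theorem 5]{GST23} follows by substituting parameters. The additional hypothesis $1<c'<\frac{c-1}{\ell-Rc}$ made there is not needed.

\begin{corollary}\label{cor:linear}
Fix $\ell,L$ and positive constants $R,c,c'$ with $\frac{\ell+1-c}{c}<R<\frac\ell c$, and put $\alpha=\frac{c-\theta}{2c'}>0$. Let $C\subseteq\F_q^m$ be a linear code of dimension $Rn$ and distance $m-h$, where $n\le m$ and $h\le q^{-1/c'}m$. If $h$ and $q$ are large enough in terms of the constants, then $C$ has at most $2^{(L+1)\ell n}q^{-\alpha h}m^n$ puncturings that are $ch$-bad.
\end{corollary}

\begin{proof}
The hypotheses give $c>\theta$ and $\theta R<\ell$, and the latter means that $R<\ell$. Lemma \ref{lem:zeros} with $D=C$ gives $k\le h+1$, so $n\le(h+1)/R$ and $t\le\theta(h+1)$. Apply Theorem \ref{thm:main} with $s=ch-t\ge(c-\theta)h-\theta$, which is positive for large $h$. We have $\ell+1\le2^\ell$, and for large $h$ and $q$,
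\[
2^n(h/m)^s\le2^{(h+1)/R}\,q^{\theta/c'}\,q^{-2\alpha h}\le q^{-\alpha h}.\qedhere
\]
\end{proof}

We turn to RS codes. A random $[n,k]$ RS code is a uniformly random puncturing of the RS code of length $q$ and dimension $k$. The first assertion below holds, with the same proof, for puncturings of any linear code of length $m$ and distance $m-k+1$, once $q$ is replaced by $m$.

\begin{theorem}\label{thm:RS}
Let $1\le k=Rn\le n\le q$ and $c>\theta=\frac{\ell+1}{R+1}$. A random $[n,k]$ RS code over $\F_q$ fails to be $(1-\frac{\ell+LcR}{L+1},\ell,L)$ list-recoverable with probability at most
\begin{equation}\label{eq:prob}
\Big(2e\,(\ell+1)^{L+1}\,(k/q)^{(c-\theta)R}\Big)^n.
\end{equation}
In particular, if $k\le q^{1-1/c'}+1$ for some $c'>1$, and $q$ is large enough in terms of $\ell,L,R,c,c'$, then this probability is at most $q^{-\alpha Rn}$, where $\alpha=\frac{c-\theta}{2c'}$.
\end{theorem}

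\begin{proof}
Let $C$ be the RS code of length $m=q$ and dimension $k$, so that $h=k-1$ and $t=\theta k$. Suppose that $C_a$ is not list-recoverable with the stated parameters. Then there are lists and $L+1$ distinct codewords, each of which meets the lists in at least $\frac{\ell n+Lck}{L+1}$ coordinates. Their pattern has at least $\ell n+Lck$ nonzero entries and at most $\ell$ distinct nonzero symbols in each column. Its excess is therefore at least $Lck$, and $a$ is $ck$-bad.

Apply Theorem \ref{thm:main} with $s=(c-\theta)k$, and divide by the total number of puncturings, which is
\[
q^n\prod_{i=0}^{n-1}\Big(1-\frac iq\Big)\ge q^n\,\frac{n!}{n^n}\ge q^ne^{-n}.
\]
This gives \eqref{eq:prob}. Under the extra hypothesis we have $k/q\le2q^{-1/c'}$. The base of the power in \eqref{eq:prob} is then at most a constant times $q^{-2\alpha R}$, which is at most $q^{-\alpha R}$ for large $q$.
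\end{proof}

This contains \cite[Theorem 8]{GST23}. That statement formally allows $R>1$, but its radius is negative as soon as $R\ge1/\ell$. Choosing $c$ close to $\theta$ now gives Theorem \ref{thm:informal1}.

\begin{corollary}\label{cor:recovery}
Let $0<R<1/\ell$, $0<\epsilon<1$, and $Rn\in\mathbb N$. If $q\ge(\ell+1)^{14\ell/\epsilon^2}n$, then a random $[n,Rn]$ RS code over $\F_q$ is
\[
\Big(1-\frac{\ell+1}{R+1}R-\epsilon,\ \ell,\ \Big\lfloor\frac{2\ell}{\epsilon}\Big\rfloor\Big)
\]
list-recoverable with probability at least $1-2^{-n}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:RS} with $L=\lfloor2\ell/\epsilon\rfloor$ and $c=\theta+\frac{\epsilon}{2R}$. The radius is large enough, since
\[
\frac{\ell+LcR}{L+1}\le\frac{\ell}{L+1}+cR\le\theta R+\epsilon.
\]
Moreover, $(k/q)^{\epsilon/2}\le(\ell+1)^{-7\ell/\epsilon}\le(\ell+1)^{-L-5}$. Hence \eqref{eq:prob} is at most $(2e/16)^n\le2^{-n}$.
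\end{proof}

For any fixed $c'>1$ and all large $n$, the condition $q\ge n^{c'/(c'-1)}$ of \cite[Corollary 9]{GST23} implies the condition on $q$ above. Taking $R=\frac{\delta-\epsilon}{\ell+1-\delta+\epsilon}$ with $0<\epsilon<\delta<1$ gives the equivalent form of the result: radius $1-\delta$ is attained at rates approaching $\frac{\delta}{\ell+1-\delta}$. Finally, we obtain Theorem \ref{thm:informal2}.

\begin{corollary}\label{cor:decoding}
Let $0<R<1$, $0<\epsilon<1$, and $Rn\in\mathbb N$. If $q\ge2^{14/\epsilon^2}n$, then a random $[n,Rn]$ RS code over $\F_q$ is $(1-\frac{2R}{R+1}-\epsilon,\lfloor\frac2\epsilon\rfloor)$ list-decodable with probability at least $1-2^{-n}$.
\end{corollary}

\begin{proof}
This is the case $\ell=1$ of Corollary \ref{cor:recovery}.
\end{proof}

\end{document}
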